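\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Monotone sequences and measures on the rationals]
{On monotone sequences and compact sets of probability measures
on the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Pol and Zakrzewski which
strengthens Preiss's result that a compact set of probability measures
on the rationals need not be uniformly tight.

The measures are defined by an explicit formula in terms of monotone
sequences in the Cantor set, and their supports turn out to be discrete.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

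By Prokhorov's theorem, compact sets of probability measures on a Polish
space are uniformly tight. Davies \cite{D} showed that this can fail in a
$\sigma$-compact metrizable space, and Preiss \cite{P} proved that it fails
in the space $\QQ$ of rationals, cf.\ \cite[439S]{F}. Saint Raymond
\cite{SR} deduced the second result from the first.

We write $P(\QQ)$ for the space of probability measures on $\QQ$ with the
weak topology, and $\supp(\mu)$ for the smallest closed subset of $\QQ$ of
full $\mu$-measure. A set $A\sub P(\QQ)$ is \emph{uniformly tight} if for
each $\varepsilon>0$ some compact $C\sub\QQ$ satisfies
$\mu(C)>1-\varepsilon$ for all $\mu\in A$. Countable unions of such sets
are called \emph{$\sigma$-uniformly tight}.

Our aim is a simple proof of the following theorem of Pol and Zakrzewski
\cite[Theorem 1.3]{PZ}. The statement is slightly stronger than theirs,
which asserts only local compactness of the supports.

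\begin{theorem}\label{main}
There is a nonempty compact set $K\sub P(\QQ)$ with the following
properties.
\begin{enumerate}
\item[(i)] Every measure in $K$ has discrete, hence locally compact,
support, and the supports of any two distinct measures in $K$ have finite
intersection.
\item[(ii)] For each nonempty relatively open $V\sub K$ there is a compact
$L\sub V$ such that, for every $\sigma$-uniformly tight $A\sub K$, some
compact subset of $L\setminus A$ is not uniformly tight.
\end{enumerate}
\end{theorem}

The proof in \cite{PZ} starts from a $G_\delta$ graph in the square of the
Cantor set which meets every compact set with full projection. Such graphs
go back to Mazurkiewicz \cite{M}, and were found again by Michael \cite{Mi}
and Davies \cite{D}; we rely on \cite[Section 2]{PZ} for this history.
Following Davies, one removes the graph and places a non-atomic measure on
each vertical line. Following Saint Raymond, one then carries these
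measures to $\QQ$. To reach (ii), Pol and Zakrzewski build the graph from a
homeomorphic parametrization of a hyperspace, localize this parametrization
by means of unions of rectangles, and extend and intersect countably many
compact sets with large sections \cite[Lemmas 2.1 and 4.1]{PZ}. The passage
to $\QQ$ uses a reduction lemma for $G_\delta$-sets \cite[Lemma 4.2]{PZ}
and a theorem on perfect maps between spaces of measures.

We keep the plan of Davies and Saint Raymond, but two changes make all these
tools unnecessary. Firstly, our graph is that of the function assigning to
a monotone sequence its limit. The map to $\QQ$ then merely records how
long the sequence takes to come close to a given point. Secondly, we mix
countably many copies of the example, each with its own parameter. Property
(ii) becomes an instance of Cantor's diagonal argument: the $i$th parameter
is spent on avoiding the $i$th uniformly tight set, and one parameter is
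left free.

Apart from the dominated convergence theorem, the only result we quote is
Sierpi\'nski's theorem \cite{S} that every nonempty countable metrizable
space without isolated points is homeomorphic to $\QQ$.

Section \ref{monotone} contains the facts about monotone sequences, Theorem
\ref{main} is proved in Section \ref{proof}, and Section \ref{comments}
consists of two comments. The results of \cite{PZ} on thin $\sigma$-ideals
form an independent topic, which we do not discuss.

\section{Monotone sequences in the Cantor set}\label{monotone}

\subsection{The graph of the limit}

Let $\NN=\{0,1,\ldots\}$. We order $\cantor$ lexicographically, that is, as
the ternary Cantor set on the real line. The set
\[
X=\{x\in(\cantor)^{\NN}: x_0\leq x_1\leq\ldots\}
\]
is closed in $(\cantor)^{\NN}$, hence compact, and each $x\in X$ has a
limit $\ell(x)\in\cantor$.

The graph of $\ell$ has the property considered by Mazurkiewicz, Michael
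and Davies. As in \cite[Section 2.2]{PZ}, this comes from taking minima.

\begin{lemma}\label{limit}
If a compact set $F\sub X\times\cantor$ projects onto $X$, then
$(x,\ell(x))\in F$ for some $x\in X$.
\end{lemma}

\begin{proof}
Starting with $F_0=F$, we define inductively
\[
x_n=\min\{y:(z,y)\in F_n\text{ for some }z\},\qquad
F_{n+1}=\{(z,y)\in F_n: z_n=x_n\}.
\]
The compact sets $F_n$ remain nonempty. Indeed, if
$F_0\supseteq\ldots\supseteq F_n$ are nonempty, then
$x_0\leq\ldots\leq x_n$. So $(x_0,\ldots,x_n,x_n,\ldots)\in X$, and a point
of $F$ projecting to this sequence belongs to $F_{n+1}$.

Thus $x=(x_n)_n\in X$. For each $n$ pick $z^n$ with $(z^n,x_n)\in F_n$.
The first $n$ terms of $z^n$ are those of $x$, so
$(z^n,x_n)\to(x,\ell(x))$, and this point is in $F$.
\end{proof}

\subsection{Waiting times}

For a countable discrete space $S$, let $S^*=S\cup\{\infty\}$ be its
one-point compactification. A map into $S^*$ is continuous as soon as the
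preimage of each point of $S$ is clopen.

Let $y|k$ be the word formed by the first $k$ digits of $y\in\cantor$. For
$k\in\NN$ we define $\tau_k:X\times\cantor\to\NN^*$ by
\[
\tau_k(x,y)=\min\{n\geq k: x_n|k=y|k\},\qquad\min\emptyset=\infty.
\]
These functions have the following properties:
\begin{enumerate}
\item[(1)] $\tau_0=0$ and $k\leq\tau_k\leq\tau_{k+1}$;
\item[(2)] $\tau_k$ is continuous, and for each $x$ the function
$\tau_k(x,\cdot)$ takes finitely many values;
\item[(3)] $\tau_k(x,y)<\infty$ for all $k$ if and only if $y=\ell(x)$.
\end{enumerate}
Here (1) is immediate. For (2), note that for finite $n$ the condition
$\tau_k(x,y)=n$ involves finitely many digits of $x$ and $y$, and that $y$
enters the definition only through $y|k$. Finally, the left side of (3)
says that $y$ is a cluster point of the convergent sequence $x$.

\section{A compactum in $P(\QQ)$: a proof of Theorem \ref{main}}
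\label{proof}

\subsection{The measures}

Let $S$ be the discrete space of finite binary words, and let
\[
Q=\{(s_0,\ldots,s_k,\infty,\infty,\ldots): k\in\NN,\ s_0,\ldots,s_k\in S\}
\sub(S^*)^{\NN}.
\]
This space is countable and metrizable. It has no isolated points, because
the first $\infty$ in a sequence can be approximated by words. By
Sierpi\'nski's theorem, we may work with $Q$ in place of $\QQ$.

Our parameters are the points $t=(t_1,t_2,\ldots)$ of the compact
metrizable space $T=X\times X\times\ldots$ Each $t$ is a triply indexed
array of binary digits. We enumerate the triples of indices once and for
all, let $t[n]\in S$ be the word formed by the first $n$ digits of $t$, and
put $t[\infty]=\infty$. The map $(t,n)\mapsto t[n]$ from $T\times\NN^*$ to
$S^*$ is continuous. Hence, by (2), so are the maps
$f_i:T\times\cantor\to(S^*)^{\NN}$, $i\geq1$, given by
\[
f_i(t,y)=\bigl(\,t[\,i+\tau_k(t_i,y)\,]\,\bigr)_{k\in\NN}.\tag{4}
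\]
The lengths of the words in (4) record $i$ and the waiting times; their
digits serve only to separate the supports. By (1) and (3),
\[
f_i(t,y)\in Q\quad\text{if and only if}\quad y\neq\ell(t_i).\tag{5}
\]

Let $\lambda$ be the coin-tossing measure on $\cantor$. As $\lambda$
vanishes on points, (5) shows that
\[
\mu_t(B)=\sum_{i=1}^{\infty}2^{-i}\lambda(\{y: f_i(t,y)\in B\}),
\qquad B\sub Q,\tag{6}
\]
is a probability measure on $Q$. We let
\[
K=\{\mu_t: t\in T\}.
\]

Suppose that $t^n\to t$ in $T$ and that $g$ is a bounded continuous
function on $Q$. For each $i$ and all but countably many $y$, the points
$f_i(t^n,y)$ and their limit $f_i(t,y)$ all lie in $Q$, cf.\ (5). By
dominated convergence,
\[
\int g\,d\mu_{t^n}=\sum_{i=1}^{\infty}2^{-i}\int g(f_i(t^n,y))\,d\lambda(y)
\longrightarrow\int g\,d\mu_t .
\]
So $t\mapsto\mu_t$ is continuous, and $K$ is compact.

\subsection{Property (i)}

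The measure $\mu_t$ is concentrated on the set
\[
D_t=Q\cap\{f_i(t,y): i\geq1,\ y\in\cantor\}.
\]

Consider any point $q=(s_0,\ldots,s_k,\infty,\ldots)$ of $Q$. If
$p=f_i(t,y)$ begins with $s_0$, then $i$ is the length of $s_0$. So, by
(2), there is a finite set $R\sub S$ such that $p_{k+1}\in R\cup\{\infty\}$
for all $p\in D_t$ beginning with $s_0$. The neighbourhood
\[
\{p\in Q: p_0=s_0,\ldots,p_k=s_k,\ p_{k+1}\notin R\}
\]
of $q$ therefore contains no point of $D_t\setminus\{q\}$. Thus $D_t$ is
closed and discrete in $Q$. In particular, $\supp(\mu_t)\sub D_t$, and
$\supp(\mu_t)$ is discrete.

Now let $t\neq u$, say $t[m]\neq u[m]$, and let $p\in D_t\cap D_u$. A word
occurring in $p$ equals both $t[n]$ and $u[n]$, where $n$ is its length, so
$n<m$. On the other hand, $p_k$ is either $\infty$ or a word of length at
least $k$, cf.\ (1) and (4). Hence $p$ consists of at most $m$ words of
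length less than $m$, followed by $\infty$'s. There are only finitely many
such sequences, which proves (i).

\subsection{Property (ii)}\label{diagonal}

A single coordinate of $t$ suffices to keep a fixed portion of $\mu_t$
outside a given compact set.

\begin{lemma}\label{escape}
For every compact $C\sub Q$ and every $i\geq1$ there is $b\in X$ such that
$\mu_t(C)\leq1-2^{-i}$ for all $t\in T$ with $t_i=b$.
\end{lemma}

\begin{proof}
The set $F=\{(t_i,y):(t,y)\in f_i^{-1}(C)\}$ is compact, and by (5) it
misses the graph of $\ell$. By Lemma \ref{limit}, some $b\in X$ is not in
the projection of $F$. If $t_i=b$, the $i$th term of the series (6) for
$\mu_t(C)$ is zero.
\end{proof}

Let $V$ be a nonempty open set in $K$, and choose $a\in T$ with
$\mu_a\in V$. By continuity, for some $m\geq1$ the compact set
\[
L=\{\mu_t: t_i=a_i\text{ for all }i<m\}
\]
is contained in $V$.

Given a $\sigma$-uniformly tight $A\sub K$, write $A=\bigcup_{i>m}A_i$ with
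each $A_i$ uniformly tight. For $i>m$, take a compact $C_i\sub Q$ with
$\mu(C_i)>1-2^{-i}$ for all $\mu\in A_i$. Lemma \ref{escape}, applied to
$C_i$ and $i$, gives $b_i\in X$ such that $\mu_t\notin A_i$ whenever
$t_i=b_i$. Hence the compact set
\[
Z=\{\mu_t: t_i=a_i\text{ for all }i<m,\ \ t_i=b_i\text{ for all }i>m\}
\]
lies in $L\setminus A$. The coordinate $t_m$ is still free. So Lemma
\ref{escape}, with $i=m$, provides for every compact $C\sub Q$ a measure
$\mu\in Z$ with $\mu(C)\leq1-2^{-m}$. Thus $Z$ is not uniformly tight, and
the proof of Theorem \ref{main} is complete.\qed

\section{Comments}\label{comments}

\subsection{The Preiss theorem}

For the Preiss theorem alone, neither the words nor the product $T$ are
needed. Define $Q$ with $\NN$ in place of $S$, and for $x\in X$ let $\nu_x$
be the distribution of $(\tau_k(x,\cdot))_{k\in\NN}$ under $\lambda$. The
arguments above show that $x\mapsto\nu_x$ maps $X$ continuously into
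$P(Q)$, and that every compact subset of $Q$ is $\nu_x$-null for some $x$.

\subsection{The Cantor--Bendixson index of the supports}

Pol and Zakrzewski observe in \cite[Section 6.2]{PZ} that the
Cantor--Bendixson indices of the supports in their example are bounded by a
countable ordinal, and ask how small such a bound can be. In Theorem
\ref{main} the first derived set of every support is already empty. So,
among compacta with the properties in their theorem, the smallest
conceivable bound is attained. We make no claim about the indices in the
particular compactum constructed in \cite{PZ}.

\end{document}
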